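# The Provably Accurate Modelling, to Any Order, of Thin 3D Films with Inertia on Curved Substrates

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Coating and draining flows are usually computed from reduced equations for a thin film, rather than from the Navier–Stokes equations [5]. Here the film is Newtonian and three dimensional, and lies on a fixed curved substrate $\mathcal S$. Its thickness is smaller than its lateral scale by a factor $\epsilon$. The lubrication model of Roy, Roberts and Simpson [3] evolves only the thickness $\eta$. To resolve inertia, Li and Roberts [1] also evolve the mean lateral velocity $\bar{\mathbf u}$:

$$
\eta_t\approx-\epsilon\nabla\cdot(\eta\bar{\mathbf u}),\qquad
\mathcal R\bar{\mathbf u}_t\approx-\frac{\pi^2}{4}\frac{\bar{\mathbf u}}{\eta^2}-\epsilon(2\mathbf K+\kappa\mathbf I)\frac{\bar{\mathbf u}}{\eta}+\epsilon^2\frac{\pi^2}{12}(\nabla\kappa+\mathbf g_s). \tag{1}
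$$

Here $\mathcal R>0$ is a fixed Reynolds number, $\mathbf K$ is the curvature tensor of $\mathcal S$, and $\kappa=\operatorname{tr}\mathbf K$. Gravity is $\epsilon^2\mathbf g$, where the constant vector $\mathbf g=\mathbf g_0+\epsilon\mathbf g_1$ has tangential part $\mathbf g_s$ and normal part $g_n$.

Roberts and Li [2] carry (1) to higher order. Both derivations sum a series in an artificial parameter [4], and both are formal: as noted in [2, §4], rigorous centre manifold theory does not apply. The weighted residual models [6, 7] and the recent curved-substrate equations [8] are also formal.

The error estimates we know for a viscous film with a free surface concern flat substrates [9–12]. The closest is that of Yu [12]. For two dimensional capillary flow with small initial velocity, Yu proves that the leading lubrication equation gives the thickness to $O(\epsilon^2)$ for all time.

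We construct thickness–velocity models of every order on an arbitrary smooth compact substrate, and prove their accuracy. Put

$$
\mathbf f=\mathbf g_s+\nabla\kappa+\epsilon\nabla\big(\nabla^2\eta+\eta\operatorname{tr}\mathbf K^2+g_n\eta\big),\qquad
\zeta=\eta-\tfrac12\epsilon\kappa\eta^2+\tfrac13\epsilon^2\eta^3\det\mathbf K .
$$

The film evolves over times $\epsilon^{-j}$, where in general $j=3$. If $\mathbf f=O(\epsilon)$, as on planes, cylinders and spheres with weak gravity, we may instead take $j=4$. With $T=\epsilon^jt$ and $\mathbf f_*=\lim_{\epsilon\to0}\epsilon^{3-j}\mathbf f$, the leading lubrication equation is

$$
\eta_T+\tfrac13\nabla\cdot(\eta^3\mathbf f_*)=0. \tag{2}
$$

Section 4 constructs two power series in $\epsilon$: a force $\mathcal G(\eta,\bar{\mathbf u})$ and a lateral velocity profile $\mathcal V(\eta,\bar{\mathbf u})$. Their coefficients are differential expressions of degree at most eight in $\bar{\mathbf u}$. A *model of order* $N\ge1$ is

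$$
\zeta_t=-\epsilon\nabla\cdot(\eta\bar{\mathbf u}),\qquad \mathcal R\bar{\mathbf u}_t=\mathcal G^N,\qquad \mathbf u=\mathcal V^N .
$$

Here $\mathcal G^N,\mathcal V^N$ are finite sums of the same kind. They must agree with the series through $\epsilon^{N-1}$ in the terms containing $\bar{\mathbf u}$, and through $\epsilon^{N+j-2}$ in the other terms.

For $j=3$, model (1), with $\zeta_t$ in place of $\eta_t$, has order one. A model of order two is

$$
\begin{aligned}
\mathcal R\bar{\mathbf u}_t={}&-\frac{\pi^2}{4}\frac{\bar{\mathbf u}}{\eta^2}-\epsilon(2\mathbf K+\kappa\mathbf I)\frac{\bar{\mathbf u}}{\eta}
-\epsilon\mathcal R\Big[a_1\bar{\mathbf u}\cdot\nabla\bar{\mathbf u}+a_2(\nabla\cdot\bar{\mathbf u})\bar{\mathbf u}+a_3\frac{\bar{\mathbf u}\cdot\nabla\eta}{\eta}\bar{\mathbf u}\Big]\\
&+\epsilon^2\Big[\frac{\pi^2}{12}\mathbf I+\epsilon\eta\Big(\frac{\pi^2}{24}+\frac23\Big)\mathbf K-\epsilon\eta\Big(\frac{\pi^2}{12}-\frac13\Big)\kappa\mathbf I\Big]\mathbf f ,
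\end{aligned}\tag{3}
$$

where, with $\tau=\tan(\pi/\sqrt2)/(\pi/\sqrt2)$,

$$
a_1=\tfrac{\pi^2}{16}(1-2\tau),\qquad a_2=1+\tfrac{\pi^2}{16}(1+4\tau),\qquad a_3=5+\tfrac{\pi^2}{16}\big(7\tau-2-\tfrac{\pi^2}{2}\tau^2\big). \tag{4}
$$

A truncated long-wave expansion need not be well posed for short waves, so we remove them. Let $\Pi$ project onto the eigenfunctions of $-\nabla^2$ on $\mathcal S$, scalar or vector, with eigenvalue at most $\epsilon^{-2\theta}$. We solve the model in the form

$$
\zeta_t=-\epsilon\Pi\nabla\cdot(\eta\bar{\mathbf u}),\qquad
\mathcal R\bar{\mathbf u}_t=\mathcal G^N(\eta,\Pi\bar{\mathbf u})-\frac{\pi^2}{4\eta^2}(\bar{\mathbf u}-\Pi\bar{\mathbf u}),\qquad \zeta=\Pi\zeta. \tag{5}
$$

For any $\theta>0$, the projection changes a smooth field by less than every power of $\epsilon$. System (5) conserves fluid exactly.

**Theorem.** *Let the initial thickness $\eta^0>0$ and lateral velocity $\mathbf u^0$ be smooth functions of $\epsilon\in[0,1]$ and of the coordinates of Section 2, with $\mathbf u^0=0$ on the substrate. Put*

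$$\eta_0=\eta^0|_{\epsilon=0},\qquad \lambda(X)=\frac{\pi^2}{4\mathcal R\,\eta_0(X)^2}.$$

*Suppose that (2) has a smooth positive solution on $[0,T_0]$ starting from $\eta_0$. Fix a model of order $N$ and a sufficiently small $\theta>0$.*

*Then for all small $\epsilon$ the Navier–Stokes problem has a unique strong solution on $0\le t\le T_0\epsilon^{-j}$. On the same interval (5) has a solution $(\eta^N,\bar{\mathbf u}^N)$ such that, at every point,*

$$
|\eta-\eta^N|\le C\big[\epsilon^N+(1+t)^\nu e^{-9\lambda t}\big], \tag{6}
$$

$$
|\bar{\mathbf u}-\bar{\mathbf u}^N|+|\mathbf u-\mathcal V^N(\eta^N,\Pi\bar{\mathbf u}^N)|\le C\big[\epsilon^{N+j-1}+(1+t)^\nu(\epsilon^Ne^{-\lambda t}+e^{-9\lambda t})\big]. \tag{7}
$$

*The constants $C$ and $\nu$ do not depend on $\epsilon$.*

The hypothesis on (2) always holds for some $T_0>0$. The initial velocity may have any size and any profile, and release from rest is included. Once transients have decayed, the velocity is $O(\epsilon^{j-1})$, so (7) is an error $\epsilon^N$ relative to that scale.

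The theorem also measures what the velocity equation gains. A lubrication model misses a transient $e^{-\lambda t}$, whereas these models become accurate nine times faster. Section 7 shows that the factor nine cannot be improved.

The proof borrows several ideas. The construction in Section 4 is a formal version of the parameterisation method for nonresonant invariant manifolds [13, 14]. Section 5 uses classical two-time expansions [16], and selects initial data by their long-time effect, as in [15]. Section 6 uses the $L^2$ approach to viscous free surfaces [17], with flux variables as in [12, 17]. Correcting a very accurate approximate solution, as in Section 7, is a standard device [18].

## 2 The Coordinate System Normal to the Substrate

Let $\mathcal S$ be a smooth compact oriented surface without boundary, embedded in $\mathbb R^3$ or in a quotient of $\mathbb R^3$ by translations. The second case covers periodic planes and cylinders. Let $\mathbf n$ be the normal pointing into the fluid, $\nabla$ the derivative along $\mathcal S$, and $\mathbf K=-\nabla\mathbf n$. We use no principal directions, so umbilical points are allowed.

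In units of the film thickness the substrate is $\mathcal S_\epsilon=\epsilon^{-1}\mathcal S$. Its derivative is $D=\epsilon\nabla$ and its Laplacian is $\Delta=D\cdot D$. A fluid point is $X/\epsilon+Y\eta\mathbf n$, with $X\in\mathcal S$ and $0\le Y\le1$.

Put $\mathbf H=\mathbf I-\epsilon Y\eta\mathbf K$ and $J=\det\mathbf H$. The volume element is $\eta J$. The Euclidean gradient and the time derivative at a fixed point in space are

$$
\operatorname{grad}=\mathbf H^{-1}\Big(D-\frac{Y D\eta}{\eta}\partial_Y\Big)+\frac{\mathbf n}{\eta}\partial_Y,\qquad \partial_t-\frac{Y\eta_t}{\eta}\partial_Y .
$$

For a velocity $\mathbf U=\mathbf u+v\mathbf n$, with $\mathbf u$ tangential, define the flux

$$
\mathbf M\mathbf U=\big((\mathbf M\mathbf U)_s,(\mathbf M\mathbf U)_3\big)=\big(\eta J\mathbf H^{-1}\mathbf u,\; Jv-YD\eta\cdot J\mathbf H^{-1}\mathbf u\big).
$$

Then

$$
\eta J\operatorname{div}\mathbf U=D\cdot(\mathbf M\mathbf U)_s+\partial_Y(\mathbf M\mathbf U)_3. \tag{8}
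$$

We have $\zeta=\int_0^1\eta J\,dY$. As in [2], we define

$$
\bar{\mathbf u}=\int_0^1J\mathbf H^{-1}\mathbf u\,dY,\qquad\text{where}\quad J\mathbf H^{-1}=\mathbf I-\epsilon Y\eta(\kappa\mathbf I-\mathbf K).
$$

The free surface has area $\int J(1+|\mathbf H^{-1}D\eta|^2)^{1/2}$, evaluated at $Y=1$. The variational derivative of this area is $-J\tilde\kappa$, where $\tilde\kappa$ is the curvature of the free surface. For $\eta$ smooth on the scale of $\mathcal S$, the first and second variations give

$$
\begin{aligned}
\tilde\kappa&=\epsilon\kappa+\epsilon^2(\nabla^2\eta+\eta\operatorname{tr}\mathbf K^2)+O(\epsilon^3),\\
\tilde\kappa'(\eta)\rho&=D\cdot(\mathbf AD\rho)+O(\epsilon^2)\rho+O(\epsilon^2)\cdot D\rho ,
\end{aligned}\tag{9}
$$

with $\mathbf A=\mathbf I+O(\epsilon)$ symmetric.

## 3 Governing Equations and Boundary Conditions

In the units of [1], with stress $\boldsymbol\Sigma(\mathbf U,p)=-p\mathbf I+\operatorname{grad}\mathbf U+(\operatorname{grad}\mathbf U)^{\mathsf T}$, the equations are

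$$
\mathcal R\Big(\mathbf U_t-\frac{Y\eta_t}{\eta}\mathbf U_Y+\mathbf U\cdot\operatorname{grad}\mathbf U\Big)=\operatorname{div}\boldsymbol\Sigma+\epsilon^2\mathbf g,\qquad \eta J\operatorname{div}\mathbf U=0 .
$$

The boundary conditions are:

1. no slip, $\mathbf U=0$ on $Y=0$;
2. the stress balance $\boldsymbol\Sigma\tilde{\mathbf n}=\tilde\kappa\tilde{\mathbf n}$ on $Y=1$, where $\tilde{\mathbf n}$ is the unit normal to the free surface;
3. the kinematic condition $\zeta_t=(\mathbf M\mathbf U)_3$ on $Y=1$.

Integrating (8) from the substrate determines $v$, including its initial value. It is $O(\epsilon)$ and linear in $\mathbf u$. The normal momentum equation and the normal stress then determine $p$. There remain

$$
\zeta_t=-\epsilon\nabla\cdot(\eta\bar{\mathbf u}),\quad
\mathcal R\mathbf u_t=\eta^{-2}\mathbf u_{YY}+\epsilon\mathcal F,\quad
\mathbf u|_{Y=0}=0,\quad \mathbf u_Y|_{Y=1}=\epsilon\mathcal B. \tag{10}
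$$

The Taylor coefficients of $\mathcal F$ and $\mathcal B$ in $\epsilon$ are built from $\eta^{\pm1}$, $\mathbf u$ and $\mathbf u_t$. The operations used are products, spatial derivatives, integration in $Y$ and evaluation at $Y=1$. Apart from lateral derivatives, the highest derivatives in $\mathcal F$ are $\mathbf u_t$ and $\mathbf u_{YY}$, which occur linearly. The term $\mathcal B$ is linear in $\mathbf u$ and $\mathbf u_Y$.

The first terms are

$$
\begin{aligned}
\epsilon\mathcal F&=-\frac{\epsilon\kappa}{\eta}\mathbf u_Y-\epsilon\mathcal R\Big[\mathbf u\cdot\nabla\mathbf u+\frac{\mathbf u_Y}{\eta}\nabla\cdot\Big(Y\eta\!\int_0^1\!\mathbf u-\eta\!\int_0^Y\!\mathbf u\Big)\Big]+\epsilon^2\mathbf H^{-1}\mathbf f+\cdots,\\
\epsilon\mathcal B&=-\epsilon\eta\mathbf K\mathbf u+\cdots .
\end{aligned}\tag{11}
$$

The omitted terms are $O(\epsilon^2)$ if they contain $\mathbf u$, and $O(\epsilon^4)$ otherwise.

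## 4 An Invariant Manifold Basis for the Models

Write $k=\pi/2$, $\phi(Y)=k\sin kY$ and $\mu=\epsilon^{j-1}$. At $\epsilon=0$ the shear modes of (10) are $\sin(2i+1)kY$, with decay rates in the ratio $1:9:25:\cdots$. The gravest mode is $\phi$, and $\int_0^1\phi=1$.

Let $\mathbf r$ be a tangent field on $\mathcal S$. A *local expression* is a polynomial in $\eta^{-1}$, $\eta$, $\mathbf r$ and their lateral derivatives, with coefficients smooth in $(X,Y)$. Its *degree* is its degree in $\mathbf r$ and the derivatives of $\mathbf r$. We seek series of local expressions

$$
\mathbf u=\mathbf V=\phi\,\mathbf r+\sum_{n\ge1}\epsilon^n\mathbf V_n,\qquad
\mathcal R\mathbf r_t=\mathbf G=-\frac{k^2}{\eta^2}\mathbf r+\sum_{n\ge1}\epsilon^n\mathbf G_n. \tag{12}
$$

We require that $\mathbf G$ be independent of $Y$ and have no part of degree zero. We also require that $\bar{\mathbf u}=\bar{\mathbf u}_*(\eta)+\mathbf r$, where $\bar{\mathbf u}_*$ is the part of degree zero. The thickness evolves by the first equation of (10).

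**Lemma 1.** *There are unique such series, of degree at most eight, which satisfy (10) up to terms of degree at least nine.*

*Proof.* Because $\mathbf G$ has no part of degree zero, time differentiation never lowers the degree. We may therefore discard all terms of degree nine or more.

Work in a chart. Let $\mathcal D$ be the derivation that commutes with lateral derivatives and has $\mathcal D\eta=0$ and $\mathcal D\mathbf r=-k^2\eta^{-2}\mathbf r$. At order $\epsilon^n$ and degree $m$ we must solve

$$
(\mathcal D-\eta^{-2}\partial_Y^2)\mathbf V_{nm}+\phi\,\mathbf G_{nm}=\text{known},\qquad \mathbf V_{nm}|_0=0,\qquad \partial_Y\mathbf V_{nm}|_1=\text{known}. \tag{13}
$$

The known terms come from lower orders in $\epsilon$. For $m=0$ we have $\mathbf G_{n0}=0$, and two integrations solve (13). For $m\ge1$, the definition of $\mathbf r$ also prescribes $\int_0^1\mathbf V_{nm}\,dY$.

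By Leibniz's rule, $\mathcal D=-mk^2\eta^{-2}+\mathcal N$ in degree $m$. The operator $\mathcal N$ strictly lowers the number of derivatives falling on $\mathbf r$. Without $\mathcal N$, problem (13) is a boundary value problem in $Y$ with one unknown constant and one integral condition. It is uniquely solvable provided the homogeneous problem

$$
-W''-mk^2W+c\phi=0,\qquad W(0)=W'(1)=\int_0^1W=0
$$

has only the zero solution.

- If $m=1$, multiplying by $\phi$ and integrating gives $c=0$. Then $W$ is a multiple of $\phi$ with zero mean, so $W=0$.
- If $2\le m\le8$, then $mk^2$ is not an eigenvalue. Hence $W=c\phi/((m-1)k^2)$, and the zero mean forces $c=0$.

The solution operator acts only in $Y$, so a finite Neumann series restores $\mathcal N$. Uniqueness makes the results agree on overlapping charts. ∎

For $m=9$ the homogeneous problem has a nonzero solution, involving $\sin3kY$. This resonance is why we stop at degree eight.

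The series of the Introduction are

$$
\mathcal V=\mathbf V(\eta,\bar{\mathbf u}-\bar{\mathbf u}_*),\qquad
\mathcal G=\mathbf G(\eta,\bar{\mathbf u}-\bar{\mathbf u}_*)+\mathcal R\,\bar{\mathbf u}_*'(\eta)\,\eta_t, \tag{14}
$$

with $\eta_t=-\epsilon\nabla\cdot(\eta\bar{\mathbf u})/\zeta'(\eta)$. By (11), the part $\mathbf V_*$ of $\mathbf V$ of degree zero satisfies

$$
\mathbf V_*=\mu\eta^2(Y-\tfrac12Y^2)\mathbf f_*+O(\epsilon\mu),\qquad \bar{\mathbf u}_*=\tfrac13\mu\eta^2\mathbf f_*+O(\epsilon\mu). \tag{15}
$$

On $\mathbf r=0$ the thickness therefore obeys a formal equation $\eta_T=\mathcal H(\eta;\epsilon)$, whose leading part is (2).

## 5 The Emergence of the Models from Arbitrary Initial Data

Let $\mathcal E_m$ consist of the functions that are smooth for $t>0$ and whose derivatives of all orders are bounded, for $t\ge1$, by $C(1+t)^\nu e^{-m\lambda(X)t}$. The constants may depend on the derivative.

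A *two-time series* is a formal sum $\sum\epsilon^n[a_n(\epsilon^jt)+\tilde a_n(t)]$, with $a_n$ smooth on $[0,T_0]$ and $\tilde a_n\in\mathcal E_1$. Its *outer series* omits the $\tilde a_n$. Its *inner series* results from Taylor expanding each $a_n$ at zero.

Truncate all three series after $\epsilon^\ell$. The two-time sum then differs by $O(\epsilon^\ell)$ from the inner sum when $t\le\log^2\epsilon$, and from the outer sum when $t\ge\log^2\epsilon$. We may therefore substitute a two-time series into any of our expressions by substituting its inner and outer series separately. In particular, if both solve an equation formally, the truncated two-time sum has residual $O(\epsilon^\ell)$ throughout $[0,T_0\epsilon^{-j}]$.

**Lemma 2.**

*(a) For any power series of smooth initial data with leading thickness $\eta_0$, the formal equations for $(\eta,\mathbf r)$ have a two-time solution $(\eta^\flat,\mathbf r^\flat)$. Its outer series has $\mathbf r=0$.*

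*(b) Problem (10), with the data of the Theorem, has a two-time solution. The data in (a) can be chosen so that this solution and $(\eta^\flat,\mathbf V(\eta^\flat,\mathbf r^\flat))$ have the same outer series and differ at each order by an element of $\mathcal E_9$.*

*Proof.* (a) Expand in $\epsilon$ at fixed $t$. The leading thickness is $\eta_0$, and $\partial_t\eta_n$ is determined by lower orders. Also $(\partial_t+\lambda)\mathbf r_n$ is a sum of terms, each containing a factor $\mathbf r_i$ with $i<n$, or one of its derivatives.

By induction, $\mathbf r_n\in\mathcal E_1$, and $\eta_n$ is a polynomial in $t$ plus an element of $\mathcal E_1$. The polynomial parts formally solve $\eta_t=\epsilon^j\mathcal H(\eta;\epsilon)$.

Use their values at $t=0$ as data for $\eta_T=\mathcal H$. The leading term exists on $[0,T_0]$ by hypothesis. Each later term solves a linear equation with smooth coefficients, which is a transport equation if $j=3$ and a fourth order parabolic equation if $j=4$. This gives the outer series. Its Taylor expansion equals the polynomial parts, because the formal initial value problem has only one solution.

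(b) Expand (10) at fixed $t$. Each $\eta_n$ is found by integration in time. Then $\mathbf u_n$ solves a heat equation in $(t,Y)$, with $X$ as a parameter.

We use the classical $L^2$ theory [19]. It takes a source in $L^2$, Neumann data in $H^{1/4}_t$, and initial data in $H^1$ vanishing at $Y=0$. It gives a unique solution, locally in time, in

$$\mathcal W=H^1_tL^2_Y\cap L^2_tH^2_Y .$$

The space $\mathcal W$ is an algebra contained in $C_tH^1_Y$. The boundary values of its elements, and of their $Y$ derivatives, lie in $H_t^{1/4}$. By the structure of $\mathcal F$ and $\mathcal B$, every $\mathbf u_n$ is therefore a smooth function of $X$ with values in $\mathcal W$, and every $\eta_n$ is one with values in $H^2_t$. All these terms are smooth for $t>0$. No further compatibility of the data is needed.

We need one fact about decay. Suppose that $\mathbf d|_{Y=0}=0$, and that both $\mathcal R\mathbf d_t-\eta_0^{-2}\mathbf d_{YY}$ and $\mathbf d_Y|_{Y=1}$ lie in $\mathcal E_9$. Then

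$$
\mathbf d-\mathbf c(X)e^{-\lambda t}\phi\in\mathcal E_9\quad\text{for some smooth }\mathbf c. \tag{16}
$$

To see this, subtract $Y\mathbf d_Y|_{Y=1}$ and apply Duhamel's formula from $t=1$. The coefficient of $\phi$, multiplied by $e^{\lambda t}$, converges, and its limit is $\mathbf c$. On the complement of $\phi$ the heat semigroup has norm $e^{-9\lambda t}$. Derivatives in $t$ and $X$ are estimated inductively by differentiating the equation, and derivatives in $Y$ are read from the equation.

Now $(\eta^\flat,\mathbf V(\eta^\flat,\mathbf r^\flat))$ leaves a residual in (10) of degree at least nine. Each order of this residual lies in $\mathcal E_9$, by (a).

Suppose that the two expansions differ by elements of $\mathcal E_9$ below order $n$. At order $n$, the thickness difference has its time derivative in $\mathcal E_9$. It is thus a function of $X$ plus an element of $\mathcal E_9$, and we choose $\eta_n^\flat(0)$ to remove that function.

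The velocity difference at order $n$ then satisfies the hypotheses of (16). Changing $\mathbf r_n^\flat(0)$ by $\mathbf c$ changes the $n$th term of $\mathbf V$ by $\mathbf ce^{-\lambda t}\phi$, and leaves $\eta_n^\flat$ unchanged. We use this freedom to remove $\mathbf c$, which completes the induction.

Finally, the outer series solves (10) because the residual vanishes when $\mathbf r=0$. ∎

The proof prescribes the model's initial data. At leading order they are $\eta_0$ and $\frac4\pi\int_0^1\mathbf u^0\sin kY\,dY$.

## 6 The Stability of the Approximate Flow

Truncate the solution of Lemma 2(b) after $\epsilon^\ell$, with $\ell\ge4$. Add $e^{-t}$ times the Taylor remainder of the data, so that the initial conditions hold exactly. Determine $v$ and $p$ as in Section 3, and call the result $z^a=(\eta^a,\mathbf U^a,p^a)$. Below, $\lesssim$ hides constants independent of $\epsilon$.

### Function spaces

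Let $\|\cdot\|_s$ be the $H^s$ norm on $\mathcal S_\epsilon\times(0,1)$ or on $\mathcal S_\epsilon$, with $\|\cdot\|=\|\cdot\|_0$. In the layer, the index $-1$ denotes the dual of the $H^1$ functions vanishing at $Y=1$. The norm $[\![\cdot]\!]_s=\|(1-\Delta)\,\cdot\|_s$ adds two lateral derivatives. The surfaces $\mathcal S_\epsilon$ have uniformly bounded geometry, so the Sobolev, trace and product inequalities hold uniformly.

Consider perturbations $z=(\rho,\mathbf w,q)$ of $(\eta,\mathbf U,p)$, with $\mathbf w=0$ at $Y=0$ and $(\rho,\mathbf w)=0$ at $t=0$. Their norm $\|z\|_{\mathbb X}$ is the $L^2_t$ norm of

$$
|z|=[\![\mathbf w_t]\!]_0+[\![\mathbf w]\!]_2+[\![q]\!]_1+[\![\rho]\!]_{5/2}+[\![\rho_t]\!]_{3/2}.
$$

A *strong solution* means one with this regularity.

Let $F=(F_1,\dots,F_5)$ list the residuals of momentum, continuity, tangential stress, normal stress and the kinematic condition. For such a list $h$, with $h_2=0$ at $t=0$, put

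$$
|h|=[\![h_1]\!]_0+[\![h_2]\!]_1+[\![\partial_th_2]\!]_{-1}+[\![h_3]\!]_{1/2}+[\![h_4]\!]_{1/2}+[\![h_5]\!]_{3/2}.
$$

The norm $\|h\|_{\mathbb Y}$ is the $L^2_t$ norm of $|h|$, plus the $H^{1/4}_t$ norm of $h_3$ with values in $[\![\cdot]\!]_0$. Functions are extended by zero to $t<0$, and finite intervals carry the restriction norms. Allowing for the size of the space-time domain, we have

$$
\|F(z^a)\|_{\mathbb Y}\lesssim\epsilon^{\ell-3}. \tag{17}
$$

The map $z\mapsto F(z^a+z)$ is smooth from a small fixed ball of $\mathbb X$ into $\mathbb Y$, with uniformly bounded second derivative. Indeed, write $\partial$ for any spatial derivative. Each term of $F$ is a smooth function of position, $\eta$ and $D\eta$, multiplied by one of the following:

| Component | Factors |
|---|---|
| $F_1$ | $1,\ \mathbf U_t,\ \partial\mathbf U,\ \partial^2\mathbf U,\ \partial p,\ \eta_t\partial\mathbf U,\ \mathbf U\partial\mathbf U,\ D^2\eta\,\partial\mathbf U$ |
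| $F_2,\ F_3$ | $\partial\mathbf U$ |
| $F_4$ | $1,\ p,\ \partial\mathbf U,\ D^2\eta$ |
| $F_5$ | $\eta_t,\ \mathbf U$ |

The $\mathbb X$ norm controls $\sup_t([\![\mathbf w]\!]_1+[\![\rho]\!]_2)$. The usual product and composition estimates therefore bound all the spatial norms. For $\partial_tF_2$, use (8), which gives $[\![\partial_tF_2]\!]_{-1}\lesssim[\![\partial_t(\mathbf M\mathbf U)]\!]_0$, and likewise for differences. For $F_3$, the trace of $\partial\mathbf w$ lies in $H_t^{1/4}$, and the coefficients, being locally $H^1_t$, are multipliers of that space.

Let $L=F'(z^a)$. We show that $L^{-1}$ is bounded by a fixed power of $1/\epsilon$.

### The flat layer

**Lemma 3.** *Let $L_0$ be the linearisation about a flat layer of depth $d$, at rest and without gravity. In the norms weighted by $e^{-\beta t}$, the operator $L_0:\mathbb X\to\mathbb Y$ has a causal inverse. The inverse is bounded uniformly for $\beta\ge1$ and for $d$ in compact subsets of $(0,\infty)$.*

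*Proof.* Use $y=dY$, a lateral Fourier variable $\xi$, and a Laplace variable $s$ with $\operatorname{Re}s\ge1$. Put $\Lambda=(1+|\xi|^2)^{1/2}$ and $\omega=(|s|+\Lambda^2)^{1/2}$. In this proof norms are taken over $0<y<d$, with $\Lambda$ counting as one derivative. The data have size

$$
\delta=\|h_1\|+\|h_2\|_1+|s|\|h_2\|_{-1}+\omega^{1/2}|h_3|+\Lambda^{1/2}|h_4|+\Lambda^{3/2}|h_5|.
$$

We first remove $h_2$ and $h_3$. Solve $\Psi''-|\xi|^2\Psi=h_2/d$ with $\Psi'(0)=\Psi(d)=0$. Then $\|\operatorname{grad}\Psi\|_2+|s|\|\operatorname{grad}\Psi\|\lesssim\delta$.

Correct the slip and the tangential stress of $\operatorname{grad}\Psi$ by the lateral fields $\mathbf c_0\vartheta_0(\omega y)$ and $\mathbf c_1\omega^{-1}\vartheta_1(\omega(d-y))$. The fixed profiles $\vartheta_i$ have zero mean and support in $[0,d/2]$, with $\vartheta_0(0)=\vartheta_1'(0)=1$. Complete these fields to solenoidal ones. They cost $\omega^{3/2}|\mathbf c_0|+\omega^{1/2}|\mathbf c_1|$, which is $\lesssim\delta$ by the trace inequality.

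So assume $h_2=h_3=0$, and let $a$ be the viscous dissipation form. For solenoidal $\mathbf b$ vanishing at $y=0$, the problem is

$$
\mathcal Rs(\mathbf w,\mathbf b)+a(\mathbf w,\mathbf b)+|\xi|^2\rho\,\overline{b_3(d)}=(h_1,\mathbf b)+h_4\overline{b_3(d)},\qquad s\rho=w_3(d)+h_5. \tag{18}
$$

After eliminating $\rho$, Korn's inequality and the Lax–Milgram lemma give a unique solution, analytic in $s$.

Solenoidality gives $|b_3(d)|^2\le2|\xi|\|\mathbf b\|^2$, so the right side of the first equation is $O(\delta\|\mathbf b\|)$. Put $A=\Lambda\|\mathbf w\|_1+\delta$ and $P=\Lambda^{5/2}|\rho|$. The real part of (18) with $\mathbf b=\mathbf w$, and the kinematic equation, give

$$
A^2\lesssim\delta(A+P),\qquad |s|\Lambda^{3/2}|\rho|\lesssim A .
$$

If $\Lambda\le2|s|$, the second inequality gives $P\lesssim A$. Otherwise, test with $b_3=\vartheta_0(\Lambda(d-y))$ and $\mathbf b_s=i\xi b_3'/|\xi|^2$. Since $\|\mathbf b\|\lesssim\Lambda^{-1/2}$ and $\|\mathbf b\|_1\lesssim\Lambda^{1/2}$, we again obtain $P\lesssim|s|\|\mathbf w\|+A\lesssim A$.

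Hence $A+P\lesssim\delta$. Taking $\mathbf b=\mathbf w$ once more gives $|s|\|\mathbf w\|\lesssim\delta+P\lesssim\delta$.

To bound the pressure, test with a field of divergence $q$, constructed as above with $\Lambda$ in place of $\omega$. This field has $\|\mathbf b\|_1\lesssim\|q\|$, and the test gives $\Lambda\|q\|\lesssim\delta$. Continuity then bounds $w_3''$, normal momentum bounds $q'$, and lateral momentum bounds $\mathbf w_s''$. The Plancherel and Paley–Wiener theorems finish the proof. ∎

### Short times

**Lemma 4.** *There is a $\beta$, independent of $\ell$, such that for small $\epsilon$ the operator $L$ is invertible on every interval $(0,t)$ with $t\le T_0\epsilon^{-j}$. If $Lz=h$ on that interval, then*

$$
\|z\|_{\mathbb X}\lesssim e^{\beta t}\|h\|_{\mathbb Y},\qquad
\|z\|^2_{\mathbb X}\lesssim\|h\|_{\mathbb Y}^2+\int_0^t\big(\|\mathbf w\|^2+\|\rho\|^2\big). \tag{19}
$$

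*Proof.* First linearise the flat problem about $\eta=d$, $p=0$ and the parallel flow $\mathbf U(t,Y)=\mathbf u_0(t,X_i,Y)$. Here $\mathbf u_0$ is the leading inner term and $X_i\in\mathcal S$ is fixed. Call this operator $L_i$. Uniformly in $X_i$, we have $\mathbf U\in L^\infty_tH^1_Y$ and $\mathbf U_t,\mathbf U_{YY}\in L^2_tL^2_Y$. Also $\mathbf U_Y=0$ at $Y=1$.

Pass to the frame moving with velocity $\mathbf U(t,1)$. This change is bounded on $\mathbb X$ and $\mathbb Y$, and it removes advection from the kinematic condition. In this frame $L_i=L_0+B$, where $B$ has only two nonzero components.

- The first is a combination, with bounded coefficients, of $D\mathbf w$, $(w_3,\rho_t,D\rho,D^2\rho)\mathbf U_Y$ and $(\rho,D\rho)\mathbf U_{YY}$.
- The second is $-Y\mathbf U_Y\cdot D\rho=D\cdot(\rho\mathbf U)-\partial_Y(Y\mathbf U\cdot D\rho)$.

In the weighted norms, interpolation bounds $[\![\mathbf w]\!]_{3/2}$ and $[\![\rho]\!]_2$ in $L^2_t$, and $[\![\rho]\!]_1$ in $L_t^\infty$, by $C\beta^{-1/4}\|z\|_{\mathbb X}$. If $(L_0z)_5=0$, then $\rho_t=w_3$, and the same bound holds for $[\![\rho_t]\!]_1$ in $L^2_t$.

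Thus $BL_0^{-1}$ is bounded, and has norm $O(\beta^{-1/4})$ on data with $h_5=0$. Its range consists of such data, so $\|(BL_0^{-1})^2\|<\frac12$ for large $\beta$. Fix such a $\beta$. The operators $L_i$ are then uniformly invertible.

Next take a space-time partition $\sum\chi_i^2=1$, with bounded overlap, into patches of diameter $O(\epsilon^{-1/2})$. Use geodesic coordinates on each patch. The geometry, gravity and $z^a$ differ there by $O(\epsilon^{1/2})$ from those defining some $L_i$, in the multiplier norms used above for $F$. Each commutator $[L_i,\chi_i]$ contains a derivative of $\chi_i$, so it also has norm $O(\epsilon^{1/2})$.

Hence $\sum\chi_iL_i^{-1}\chi_i$ is a left and right inverse of $L$, up to errors $O(\epsilon^{1/2})$ in the weighted norms. A Neumann series gives a causal inverse and the first bound in (19).

For the second bound, apply the weighted estimate to $z$ multiplied by time cutoffs of unit width, and sum the squares. The new commutators are bounded by $[\![\mathbf w]\!]_0+[\![\rho]\!]_{3/2}$. By interpolation, this is at most an arbitrarily small multiple of $|z|$ plus $C(\|\mathbf w\|+\|\rho\|)$. ∎

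### Long times

**Lemma 5.** *There is an $m$, independent of $\ell$, such that $\|L^{-1}\|_{\mathbb Y\to\mathbb X}\lesssim\epsilon^{-m}$ on $(0,T_0\epsilon^{-j})$.*

*Proof.* Put $t_0=5|\log\epsilon|/\min\lambda$. Up to time $t_0$, (19) loses only a fixed power of $\epsilon$.

For $t\ge t_0$ the transients are $O(\epsilon^4)$. By (15) and the momentum equation,

$$
\mathbf U^a,\ \mathbf U^a_t=O(\mu),\qquad \eta^a_t=O(\epsilon\mu),\qquad \operatorname{grad}p^a=\epsilon^2\mathbf g+O(\mu), \tag{20}
$$

together with all derivatives in $X$ and $Y$. Note that $\mu\le\epsilon^2$ and $\epsilon^4\le\epsilon\mu=\epsilon^j$. In the rest of the proof all geometry is that of $\eta=\eta^a$.

*New variables.* Define

$$
\sigma=\zeta'(\eta)\rho,\qquad \mathbf M\hat{\mathbf w}=\mathbf M\mathbf w+(\mathbf M'(\eta)\rho)\mathbf U^a,\qquad \hat q=q-Y\rho\,\eta^{-1}p^a_Y .
$$

The variation of $\operatorname{grad}p$ is then $\operatorname{grad}\hat q+Y\rho\eta^{-1}\partial_Y\operatorname{grad}p^a$, whose last term is $O(\mu)\rho$. With $\mathbf Q=\int_0^1(\mathbf M\hat{\mathbf w})_s\,dY$, continuity and the kinematic condition become

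$$
\eta J\operatorname{div}\hat{\mathbf w}=h_2,\qquad \sigma_t=(\mathbf M\hat{\mathbf w})_3|_{Y=1}+h_5=-D\cdot\mathbf Q+\int_0^1h_2\,dY+h_5. \tag{21}
$$

In particular $\|\sigma_t\|\lesssim\|\hat{\mathbf w}\|_1+|h|$.

Let $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ be the inner products on the fluid and on $\mathcal S_\epsilon$. For solenoidal $\mathbf b$ vanishing on the substrate, the momentum and stress equations give

$$
\mathcal R(\hat{\mathbf w}_t,\mathbf b)+a(\hat{\mathbf w},\mathbf b)=\langle\mathcal K\sigma,(\mathbf M\mathbf b)_3|_{Y=1}\rangle+\mu\,\mathcal C(\mathbf b)+O(|h|\|\mathbf b\|_1). \tag{22}
$$

Here $\mathcal K$ has the same form as $\tilde\kappa'$ in (9), and we again call its matrix $\mathbf A$. The form $\mathcal C$ has two parts:

- a volume integral of $\mathbf b$ against $\hat{\mathbf w}$, $\partial\hat{\mathbf w}$, $\sigma_t$, $D\sigma_t$ and $D^i\sigma$ with $i\le3$;
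- a surface integral of $\mathbf b$ against $D^i\sigma$ with $i\le2$.

By (20), the coefficients in $\mathcal C$ are bounded and their lateral derivatives $D$ are $O(\epsilon)$.

*First estimate.* Take $\mathbf b=\hat{\mathbf w}$, whose nonzero divergence adds a term $O(|h||z|)$. Korn's inequality holds uniformly, as one sees by applying it to columns of unit width. Put $E_1=\frac12\mathcal R(\hat{\mathbf w},\hat{\mathbf w})+\frac12\langle\mathbf AD\sigma,D\sigma\rangle$.

The term $\mu\mathcal C$ and the lower order part of $\mathcal K$ contribute $O(\epsilon^2|z|\|\hat{\mathbf w}\|_1)$. Time derivatives of coefficients contribute $O(\epsilon\mu|z|^2)$. So, by (21) and Young's inequality,

$$
\dot E_1+c\|\hat{\mathbf w}\|_1^2\lesssim\epsilon^j|z|^2+|h||z|. \tag{23}
$$

*Second estimate.* The energy $E_1$ does not control $\sigma$ itself. To do so we test with a lubrication flow. Put

$$
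\psi=(1-\Delta)^{-1}\sigma,\qquad Z=\|\Delta\psi\|_1,\qquad \Theta=Z+\epsilon\|D\psi\| .
$$

Bochner's identity gives $\|D^2\psi\|\lesssim\Theta$. Since $\|D\psi\|^2\le\|\psi\|Z$, we also have

$$
\epsilon\|D\psi\|\le\delta Z+C_\delta\,\epsilon^2|z|\quad\text{for every }\delta>0. \tag{24}
$$

Define a solenoidal field $\mathbf b$ by

$$
\mathbf M\mathbf b=\Big(\eta^3(Y-\tfrac12Y^2)D\psi,\ -(\tfrac12Y^2-\tfrac16Y^3)D\cdot(\eta^3D\psi)\Big).
$$

It differs from $\mathbf b^0=\eta^2(Y-\frac12Y^2)D\psi$ by $O(\Theta)$ in $H^1$. We estimate the four terms of (22) in turn.

1. *Inertia.* We have $\|\mathbf b_t\|\lesssim\|\sigma_t\|+\epsilon\mu|z|$. Therefore
$$(\hat{\mathbf w}_t,\mathbf b)=\tfrac d{dt}(\hat{\mathbf w},\mathbf b)+O\big(\|\hat{\mathbf w}\|_1^2+\epsilon\mu|z|^2+|h||z|\big).$$

2. *Viscosity.* Up to $O(\Theta)$ in $L^2$, the only strain of $\mathbf b$ is the shear $\eta(1-Y)D\psi$. It pairs with $\eta^{-1}\hat{\mathbf w}_Y+D(\hat{\mathbf w}\cdot\mathbf n)$. Integrate the first term by parts in $Y$, and the second laterally. This gives
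$$a(\hat{\mathbf w},\mathbf b)=\langle\mathbf Q,D\psi\rangle+O(\|\hat{\mathbf w}\|_1\Theta).$$
By (21), $\langle\mathbf Q,D\psi\rangle=\frac12\frac d{dt}\|\psi\|_1^2+O(|h||z|)$.

3. *Surface tension.* This term is $-\frac13\langle\mathcal K\sigma,D\cdot(\eta^3D\psi)\rangle$. Its first factor differs from $(1-\Delta)\Delta\psi$ by $O(\epsilon Z+\epsilon\|D\psi\|+\epsilon^2|z|)$ in $H^{-1}(\mathcal S_\epsilon)$. Its second factor differs from $\eta^3\Delta\psi$ by $O(\epsilon Z+\epsilon\|D\psi\|)$ in $H^1$. By (24), the term is at most $-cZ^2+C\epsilon^4|z|^2$.

4. *The background flow.* Replacing $\mathbf b$ by $\mathbf b^0$ in $\mathcal C$ costs $O(|z|\Theta)$. The terms containing $\hat{\mathbf w}$, $\partial\hat{\mathbf w}$ or $\sigma_t$ are $O(|z|(\|\hat{\mathbf w}\|_1+|h|))$. Those containing a lateral derivative of $\sigma$ or $\sigma_t$ are $O(|z|\Theta)$, after one integration by parts. The remaining terms have the form
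$$\langle\mathbf c\sigma,D\psi\rangle=-\tfrac12\langle D\cdot\mathbf c,\psi^2\rangle-\langle\mathbf c\Delta\psi,D\psi\rangle=O(\epsilon|z|^2+Z|z|).$$
This last cancellation expresses that a kinematic wave transports a perturbation much faster than it amplifies it.

Set $E_2=\frac12\|\psi\|_1^2+\mathcal R(\hat{\mathbf w},\mathbf b)$. Combining items 1–4 with (24) and Young's inequality gives

$$
\dot E_2+cZ^2\lesssim\|\hat{\mathbf w}\|_1^2+\epsilon^j|z|^2+|h||z|. \tag{25}
$$

*Combination.* We have $\|\mathbf b\|\lesssim\|\sigma\|$ and $\|\sigma\|^2\le\|\psi\|_1\|\sigma\|_1$. So for a large fixed $C_1$, the energy $E=C_1E_1+E_2$ is equivalent to $\|\mathbf w\|^2+\|\rho\|_1^2$. By (23) and (25),

$$
\dot E\lesssim\epsilon^j|z|^2+\epsilon^{-j}|h|^2 .
$$

Integrate from $t_0$ and use both parts of (19). For some $m_1$ independent of $\ell$,

$$
E(t)\lesssim\epsilon^{-m_1}\|h\|_{\mathbb Y}^2+\epsilon^j\int_{t_0}^tE .
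$$

Since $\epsilon^jt\le T_0$, Gronwall's inequality gives $E\lesssim\epsilon^{-m_1}\|h\|_{\mathbb Y}^2$. The second part of (19) now proves the lemma. ∎

## 7 The Accuracy of the Models

We now prove the Theorem.

**The Navier–Stokes solution.** The equation $F(z^a+z)=0$ is equivalent to

$$
z=-L^{-1}F(z^a)-L^{-1}\big[F(z^a+z)-F(z^a)-Lz\big].
$$

Take $\ell>2m+3$. By (17) and Lemma 5, the right side is a contraction on a ball of radius $C\epsilon^{\ell-m-3}$ in $\mathbb X$. This gives a strong solution. Its thickness and velocity differ uniformly from those of $z^a$ by $O(\epsilon^{\ell-m-3})$.

For any other strong solution, the norm $x(t)=\|z\|_{\mathbb X(0,t)}$ is continuous and starts from zero. While small, it satisfies $x\lesssim\epsilon^{-m}(\epsilon^{\ell-3}+x^2)$. It therefore never leaves the ball, which proves uniqueness. As $\ell$ is arbitrary, the series of Lemma 2(b) is a uniform asymptotic expansion of the true flow.

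**The expansion of the model.** By (14) and (15), every model has

$$
\mathcal G^N=-\frac{k^2}{\eta^2}\big(\bar{\mathbf u}-\tfrac13\mu\eta^2\mathbf f_*\big)+\epsilon\,(\text{terms containing }\bar{\mathbf u})+\epsilon\mu\,(\text{other terms}). \tag{26}
$$

Solving order by order gives a formal invariant graph $\bar{\mathbf u}=\bar{\mathbf u}^N_*(\eta)$ for the model. Each step only requires division by $k^2/\eta^2$. When $\bar{\mathbf u}=O(\mu)$ we have $\mathcal G^N-\mathcal G=O(\epsilon^N\mu)$, so $\bar{\mathbf u}_*^N-\bar{\mathbf u}_*=O(\epsilon^N\mu)$. With $\mathbf r=\bar{\mathbf u}-\bar{\mathbf u}_*^N$, the proof of Lemma 2(a) applies to the model.

Start the model from the data for $(\eta,\bar{\mathbf u})$ chosen in Lemma 2(b), truncated after $\epsilon^{N-1}$. Its equations and data agree modulo $\epsilon^N$ with those of the full series (14). Hence so do the inner series, and so do their polynomial and decaying parts separately.

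It follows that the outer thicknesses agree modulo $\epsilon^N$, and the outer velocities and profiles agree modulo $\epsilon^N\mu$. The decaying terms of order $\epsilon^N$ and higher lie in $\mathcal E_1$. Adding the $\mathcal E_9$ difference of Lemma 2(b) gives (6) and (7) for the truncated expansions.

**The solution of the model.** It remains to show that (5) has a solution with this expansion. System (5) is an ordinary differential equation in $\operatorname{ran}\Pi\times C^0$. Let $(\zeta^a,\bar{\mathbf u}^a)$ now be the model's expansion, truncated after $\epsilon^\ell$. Then $(\Pi\zeta^a,\bar{\mathbf u}^a)$ has residual $O(\epsilon^\ell)$ in (5).

Start from its initial values, and let $(\sigma,\mathbf w)$ be the error. Measure $\sigma$ in $L^2(\mathcal S)$ and $\mathbf w$ in the supremum norm. On $\operatorname{ran}\Pi$ each derivative costs $\epsilon^{-\theta}$, and passing from $L^2$ to $C^0$ costs at most $\epsilon^{-2\theta}$. Choose $\theta$ so small that the total cost in each term below is at most $b=\epsilon^{-1/4}$. This choice depends only on the model.

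Consider the linearised equations. For $t\le t_0$, the quantity $b\|\sigma\|+\|\mathbf w\|$ grows at a bounded exponential rate. This loses a power of $\epsilon$ that is independent of $\ell$.

For $t\ge t_0$, put $\mathbf w'=\mathbf w-\mu\Gamma\sigma$, where $\Gamma$ is the derivative of $\eta\mapsto\frac13\eta^2\mathbf f_*$. By (26),

$$
\sigma_t=\epsilon^j\Pi\mathcal L\sigma+O\big(\epsilon b\|\mathbf w'\|+\epsilon^{j+1}b\|\sigma\|\big),\qquad
\mathcal R\mathbf w'_t=-\frac{k^2}{\eta^2}\mathbf w'+O\big(\epsilon b\|\mathbf w'\|+\epsilon^jb\|\sigma\|\big),
$$

where $\sigma_T=\mathcal L\sigma$ is the linearisation of (2).

We have $\langle\Pi\mathcal L\sigma,\sigma\rangle=\langle\mathcal L\sigma,\sigma\rangle\le C\|\sigma\|^2$. This follows by integration by parts if $j=3$, and by Gårding's inequality if $j=4$. Since $\epsilon b^2\le1$, the quantity $\|\sigma\|+C_2\epsilon b\|\mathbf w'\|$, for large fixed $C_2$, grows at rate $O(\epsilon^j)$.

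The linear evolution over the whole interval is thus bounded by a power of $1/\epsilon$ independent of $\ell$. The nonlinear remainder is $O(b(\|\sigma\|+\|\mathbf w\|)^2)$. For large $\ell$, the same contraction argument gives a solution, with error below any prescribed power of $\epsilon$. This proves the Theorem. ∎

**The factor nine is optimal.** On a plane without gravity, take $\eta=1$ and a unit tangent vector $\mathbf e$. With $\phi_3=3k\sin3kY$, the flows

$$\mathbf u=e^{-\lambda t}\phi\,\mathbf e\qquad\text{and}\qquad\mathbf u=e^{-9\lambda t}\phi_3\,\mathbf e$$

solve the Navier–Stokes problem exactly for every $\epsilon$. Both profiles have mean one.

Consider any thickness–velocity model whose reconstruction $\mathcal V(\eta,\bar{\mathbf u})$ is Lipschitz on uniform states, uniformly in $\epsilon$. Suppose that its uniform solutions tracked both flows with error $o(e^{-9\lambda t})$ as $t\to\infty$, apart from a term vanishing with $\epsilon$.

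Compare the two flows at the times when each has $\bar{\mathbf u}=\delta\mathbf e$, and let $\epsilon\to0$. The model states, and hence the reconstructed profiles, differ by $o(\delta)$ as $\delta\to0$. The true profiles differ by $\delta(\phi-\phi_3)\mathbf e$. This is a contradiction.

## 8 The Second-order Model

Finally we derive (3), by solving (13) with the terms (11).

**Degree zero.** Write $\mathbf V_*=\epsilon^2\eta^2\chi_0\mathbf f+\epsilon^3\eta^3\mathbf W+O(\epsilon^4)$, with $\chi_0=Y-\frac12Y^2$. Then

$$
-\mathbf W''=[Y\mathbf K-(1-Y)\kappa\mathbf I]\mathbf f,\qquad \mathbf W(0)=0,\qquad \mathbf W'(1)=-\tfrac12\mathbf K\mathbf f .
$$

Multiplying by $\chi_0$ and integrating gives $\int_0^1\mathbf W=-(\frac18\kappa\mathbf I+\frac1{24}\mathbf K)\mathbf f$. The weight in the definition of $\bar{\mathbf u}$ adds $-\frac5{24}(\kappa\mathbf I-\mathbf K)\mathbf f$. Hence

$$
\bar{\mathbf u}_*=\tfrac13\epsilon^2\eta^2\big(\mathbf I-\epsilon\eta\kappa\mathbf I+\tfrac12\epsilon\eta\mathbf K\big)\mathbf f+O(\epsilon^4), \tag{27}
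$$

in agreement with the lubrication flux of [3].

**Degree one.** At order $\epsilon$ the source is $-\kappa\eta^{-1}\phi'\mathbf r$, and the Neumann datum is $-\eta k\mathbf K\mathbf r$. Multiply (13) by $\phi$ and use $\int\phi^2=\int\phi\phi'=k^2/2$. This gives $\mathbf G_{11}=-(2\mathbf K+\kappa\mathbf I)\mathbf r/\eta$, as in (1).

**Degree two.** Put $\mathbf m_1=\mathbf r\cdot\nabla\mathbf r$, $\mathbf m_2=(\nabla\cdot\mathbf r)\mathbf r$ and $\mathbf m_3=(\mathbf r\cdot\nabla\eta)\mathbf r/\eta$. Then $\mathcal N\mathbf m_1=\mathcal N\mathbf m_2=2k^2\eta^{-2}\mathbf m_3$ and $\mathcal N\mathbf m_3=0$.

With $\mathbf V_{12}=\mathcal R\eta^2\sum W_i\mathbf m_i$ and $\mathbf G_{12}=-\mathcal R\sum a_i\mathbf m_i$, equation (13) becomes

$$
-W_i''-2k^2W_i=a_i\phi-s_i,\qquad W_i(0)=W_i'(1)=\int_0^1W_i=0 .
$$

In terms of $x=1-Y$, the sources are

$$
s_1=k^2\cos^2kx,\qquad s_2=k^2(\sin kx-x)\sin kx,\qquad s_3=s_2+2k^2(W_1+W_2).
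$$

Replace the coefficient $2$ on the left by a real parameter $m$ near $2$. Put $\omega=k\sqrt m$ and $\tau_m=\tan\omega/\omega$. The function $\chi_m=(\cos\omega x/\cos\omega-1)/\omega^2$ satisfies $-\chi_m''-mk^2\chi_m=1$ and both boundary conditions. Pairing with $\chi_m$ shows that a source $s$ requires the constant

$$
\alpha_m[s]=(1-m)k^2\int_0^1\chi_ms\,dY .
$$

Since $s_1+s_2=k^2(1-x\sin kx)$, elementary integration gives

$$
\alpha_2[s_1]=\frac{k^2}4(1-2\tau),\qquad
\alpha_m[s_1+s_2]=\frac{k^2(\tau_m+m-1)}m+\frac{3-m}{m-1}.
$$

These determine $a_1$ and $a_2$.

For $a_3$, differentiate the problem with source $s_1+s_2$ with respect to $m$. At $m=2$ this shows that $\alpha_2[k^2(W_1+W_2)]=-\partial_m\alpha_m[s_1+s_2]$. There $\partial_m\tau_m=\frac14(1-\tau+2k^2\tau^2)$, so

$$
a_3=a_2+4-\tfrac14k^2(3-3\tau+2k^2\tau^2).
$$

This proves (4). Substituting $\mathbf G_{11}$, $\mathbf G_{12}$ and (27) into (14) gives (3).

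The values $a_1\approx1.3464$, $a_2\approx0.1577$ and $a_3\approx0.1483$ agree with the decimals that [2] obtains by summing the artificial series. The terms of (3) are thus due to [1, 2]. The additions here are the closed forms (4) and the error bound.

## 9 Conclusion

Thickness–velocity models of every order exist on any smooth compact substrate, and they need no power of the velocity above the eighth. They track the full three dimensional Navier–Stokes flow from arbitrary smooth long-wave data, and they do so after a transient that decays at the optimal rate.

The estimates hold at fixed Reynolds number, on finite intervals of slow time during which (2) remains smooth and positive. We do not claim that the series converge, nor, unlike [12], any estimate for all time.
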